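# A lower bound on $b$-hadron decays to baryonic Dark Matter for any thermal history, and its coverage at LHCb

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $B$-mesogenesis, Dark Matter and the baryon asymmetry both originate in decays of $B$ mesons to a dark baryon $\psi_{\rm DS}$. LHCb is projected to reach exclusive branching fractions of $10^{-5}$ for every $\psi_{\rm DS}$ mass. This is a complete test only if the model cannot work with smaller rates, and existing lower bounds assume one family of cosmological histories. We derive an analytic bound that holds for any thermal history. It includes electron scattering on thermally excited $B^*$ mesons, which damps flavour oscillations about seven times faster than the process considered so far. If New Physics in mixing only modifies $M_{12}$, current data require an inclusive branching fraction $\gtrsim1.0\times10^{-3}/f_s$, where $f_s$ is the primordial $B_s^0$ hadronisation fraction. This is 10 to 100 times the target of the LHCb projection. For $f_s=0.1$ it exceeds the published inclusive limit for all masses and flavour operators.

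## 1 Introduction

The Standard Model (SM) explains neither Dark Matter nor the excess of matter over antimatter. $B$-mesogenesis [1,2] addresses both. Pairs of $b$ quarks are injected into the universe at temperatures of order 10 MeV. The neutral mesons they form oscillate and sometimes decay to a baryon and $\psi_{\rm DS}$. If the source is an exponentially decaying scalar, the baryon-to-entropy ratio is [2]

$$Y_B\simeq 8.7\times10^{-5}\,\mathcal B\sum_{q=d,s}\alpha_qA^q_{SL},\qquad \alpha_q\le1.4. \tag{1}$$

Here $\mathcal B$ is the inclusive branching fraction to $\psi_{\rm DS}$ and $A_{SL}^q$ are the semileptonic asymmetries. The observed $Y_B=8.7\times10^{-11}$ and the direct measurements of $A^q_{SL}$ then require $\mathcal B\gtrsim10^{-4}$.

Brea Rodríguez et al. [3] showed that LHCb can probe exclusive modes at $10^{-5}$ or better over the whole mass range, provided the background yield is known to about 1%. They place the exclusive signal at $\gtrsim10^{-6}$, however, so covering every mass does not cover the model. They note that a complete test also needs precise $B_s^0$ mixing parameters and a better theoretical description.

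Since then, the $B$ factories have constrained several exclusive modes [4,5]. Miró, Escudero and Nebot [6] found that large asymmetries are hard to obtain, which puts the mechanism in tension. Baruch et al. [7] estimate $\mathcal B\gtrsim10^{-3}$, and variants with time-dependent masses have been proposed [7,8]. These statements rest on the cosmological calculation behind Eq. (1). Nucleosynthesis constraints are studied in Ref. [9] and are not used here.

That calculation fixes the injection history, and its only source of decoherence is electron scattering on the charge radius of the pseudoscalar meson [1,2,10]. A footnote of Ref. [6] reports the suggestion that $B^*\leftrightarrow B\gamma$ transitions also suppress the yield.

In this paper we solve the coupled $B$–$B^*$ evolution. The radiative transitions turn out to preserve flavour coherence, while scattering on the $B^*$ magnetic moment destroys it. An entropy argument then removes the dependence on the history. For $A^d_{SL}\le0$ the result is

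$$f_s\,A^s_{SL}\,\frac{\mathcal B}{1-\mathcal B}\ \ge\ 6.1\times10^{-8}. \tag{2}$$

We take the detector sensitivities from Ref. [3] and do not improve them. What we strengthen is the statement of what they cover.

Section 2 describes the flavour evolution and Sec. 3 derives the bound. Section 4 compares it with experiment and with earlier calculations. Uncertainties are examined in Sec. 5 and conclusions are drawn in Sec. 6.

## 2 Flavour evolution in the plasma

As in Refs. [1–3], production is flavour symmetric, CP is violated only in mixing, and all $b$ hadrons share the same inclusive width to $\psi_{\rm DS}$. The mesons are taken at rest in a thermal SM plasma of temperature $T$, which is constant over a meson lifetime. The Pauli matrices $\tau_i$ act on $(B,\bar B)$. We drop the label $q$ where possible and write $A=A_{SL}={\rm Im}(\Gamma_{12}/M_{12})$.

### 2.1 Mixing of the vector mesons

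We define each antimeson state as the charge conjugate of the meson state with the same spins. We assume that $M_{12}$, including any New Physics, arises from $Q=(\bar b_L\gamma^\mu q_L)^2$ or its parity image.

A Fierz transformation turns $Q$ into a spin-zero pair of heavy fields times a spin-zero pair of light fields. In the heavy-quark limit $Q$ therefore acts as the identity on both spins, so $B$ and $B^*$ have the same $M_{12}$.

For the absorptive part of $B^*$ mixing we write ${\rm Im}(\Gamma^V_{12}/M_{12})=\kappa A$, and estimate $\kappa$ as follows. At leading power $\Gamma_{12}$ contains $Q$ and a second operator $\tilde Q_S$ [11]. The latter equals $-Q/4$ plus a term proportional to $\boldsymbol\sigma_b\cdot\boldsymbol\sigma_q$, which is $-3$ for $B$ and $+1$ for $B^*$. The vacuum-insertion values $(\langle Q\rangle,\langle\tilde Q_S\rangle)\propto(8/3,\,1/3)$ for $B$ thus become $(8/3,\,-1)$ for $B^*$.

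The two operators contribute to $\Delta\Gamma_s$ in the ratio $0.105:0.024$ [11]. The part of $A$ due to a new mixing phase then has $\kappa\simeq(0.105-0.072)/0.129=0.26$. The SM part is dominated by $Q$ and has $\kappa\simeq1$. Both parts are positive at the upper end of the allowed range of $A^s_{SL}$, which is what sets the bound. We therefore allow $0\le\kappa\le1$.

### 2.2 Radiative transitions

The hyperfine splitting is $\Delta\simeq49$ MeV for $B_s^0$ and 45 MeV for $B^0$, so the vector states are thermally populated. Let $\Gamma_\gamma$ be the $B^*\to B\gamma$ width and $n=1/(e^{\Delta/T}-1)$. The excitation and de-excitation rates are $R_\uparrow=3n\Gamma_\gamma$ and $R_\downarrow=(1+n)\Gamma_\gamma$. Their ratio $y$ and the fraction $w$ of time spent as a vector meson are

$$y=3e^{-\Delta/T},\qquad w=\frac{y}{1+y}. \tag{3}$$

By charge conjugation, every one-photon amplitude has opposite signs for a meson and its antimeson, so it is proportional to $\tau_3$. The spin-summed flavour density matrices of the pseudoscalar and vector states obey

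$$\begin{aligned}
\dot\rho_P&=S_P-i(H_P\rho_P-\rho_PH_P^\dagger)-R_\uparrow\rho_P+R_\downarrow\tau_3\rho_V\tau_3+\Gamma_P(\tau_3\rho_P\tau_3-\rho_P),\\
\dot\rho_V&=S_V-i(H_V\rho_V-\rho_VH_V^\dagger)-R_\downarrow\rho_V+R_\uparrow\tau_3\rho_P\tau_3+\Gamma_V(\tau_3\rho_V\tau_3-\rho_V).
\end{aligned}\tag{4}$$

Here $S_{P,V}\propto\mathbb 1$ are the sources, $H_{P,V}$ the mixing Hamiltonians and $\Gamma_{P,V}$ the rates of $C$-odd elastic scattering. The last terms are the usual damping by flavour-sensitive collisions [12].

Now define $\rho=\rho_P+\tau_3\rho_V\tau_3$. Its diagonal entries still count the two flavours, and the terms in $R_\uparrow$ and $R_\downarrow$ cancel exactly in $\dot\rho$. Absorption followed by emission gives two minus signs, so the photons do not record the flavour.

The width $\Gamma_\gamma\approx80$ eV [13] far exceeds the mixing, weak decay and elastic rates at the temperatures of interest. Hence $\tau_3\rho_V\tau_3=w\rho$, up to corrections of order $\Gamma_V/\Gamma_\gamma$, which is 0.2% at 15 MeV.

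Conjugation by $\tau_3$ reverses the off-diagonal entries of $H_V$. Choosing $M_{12}=\Delta m/2$ real, we find that $\rho$ evolves like a single meson with

$$M_{12}\to uM_{12},\qquad {\rm Im}\,\Gamma_{12}\to v\,{\rm Im}\,\Gamma_{12},\qquad u=1-2w,\quad v=1-w-\kappa w. \tag{5}$$

Its off-diagonal entries are damped at the rate

$$D=2(1-w)\Gamma_P+2w\Gamma_V. \tag{6}$$

### 2.3 Magnetic scattering

The $B^*$ has a static magnetic moment $\boldsymbol\mu=\mu\mathbf S$, whose spin average is $\langle\mu_i\mu_j\rangle=\frac23\mu^2\delta_{ij}$. At momentum transfer $\mathbf k$ it produces the potential $\mathbf a=i\boldsymbol\mu\times\mathbf k/k^2$.

For a massless electron of energy $p$, let $\mathbf K=(\mathbf p+\mathbf p')/2$. Then $\mathbf K\perp\mathbf k$ and $K^2=p^2-k^2/4$, and the spin-averaged cross section is

$$\frac{d\sigma}{d\Omega}=\frac{e^2}{16\pi^2}\left\langle4|\mathbf a\cdot\mathbf K|^2+k^2|\mathbf a|^2\right\rangle=\frac{\alpha\mu^2}{6\pi}\left(1+\frac{4p^2}{k^2}\right). \tag{7}$$

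The medium regulates the forward divergence. The transverse photon self-energy is smaller in modulus than $m_D^2=4\pi\alpha T^2/3$. Replacing the propagator $1/k^2$ by $1/(k^2+m_D^2)$ therefore underestimates the rate. With $z=k^2/4p^2$ and $\delta=m_D^2/4p^2\ll1$,

$$\sigma\ge\frac{2\alpha\mu^2}{3}\int_0^1\frac{z(1+z)}{(z+\delta)^2}\,dz\simeq\frac{2\alpha\mu^2}{3}\ln\frac{4p^2}{m_D^2}. \tag{8}$$

We sum over the four $e^\pm$ states with the Fermi weight $n_F(1-n_F)$. This weight satisfies $\int p^2n_F(1-n_F)\,dp=\pi^2T^3/6$ and gives $\langle\ln(p/T)\rangle=1.046$. Hence

$$\Gamma_V\ge\Gamma_M=\frac29\,\alpha\mu^2T^3L,\qquad L=\ln\frac{3}{\pi\alpha}+2.09, \tag{9}$$

and we round $L$ down to 6.9.

The moment is related to the radiative width $\Gamma_\gamma=\mu_{\rm tr}^2\Delta^3/3\pi$, where $\mu_{\rm tr}$ is the transition moment (see e.g. Ref. [14]). In neutral $B$ mesons the light and heavy contributions add in $\mu_{\rm tr}$ and subtract in $\mu$. Thus $|\mu|=\mu_{\rm tr}-2|\mu_b|$, with $|\mu_b|\simeq0.065\,\mu_N$ and $\mu_N$ the nuclear magneton.

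The widths calculated in Ref. [13] are 68–98 eV for $B_s^*$ and 76–106 eV for $B^{*0}$. They give $|\mu|/\mu_N=0.33$–$0.42$ and $0.42$–$0.52$, respectively. The non-relativistic quark model gives 0.55 for $B_s^*$. We adopt $|\mu|=0.4\,\mu_N$ for both mesons, so that

$$\Gamma_M=0.37\ {\rm eV}\,(T/20\ {\rm MeV})^3. \tag{10}$$

The charge-radius rate used so far is $\Gamma_r\simeq0.01\ {\rm eV}\,(T/20\ {\rm MeV})^5$ [1]. Between 15 and 20 MeV, $w\Gamma_M$ is about seven times larger. We keep only $D=2w\Gamma_M$, since further damping can only lower the asymmetry.

### 2.4 Efficiencies

Write $\rho=(N+\mathbf P\cdot\boldsymbol\tau)/2$ and let $\Gamma$ be the mean weak width. Two components of the evolution equation are

$$\begin{aligned}\dot P_2&=\tfrac12vA\,\Delta m\,N-u\,\Delta m\,P_3-(\Gamma+D)P_2,\\ \dot P_3&=u\,\Delta m\,P_2-\Gamma P_3.\end{aligned}\tag{11}$$

In the steady state, eliminating $P_2$ gives

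$$\frac{P_3}{N}=\frac A2\,\varepsilon(T),\qquad\varepsilon=\frac{uv\,\Delta m^2}{u^2\Delta m^2+\Gamma(\Gamma+D)}. \tag{12}$$

At $T=0$ the efficiency $\varepsilon$ reduces to the familiar vacuum factor $x^2/(1+x^2)$, with $x=\Delta m/\Gamma$. Inserting Eqs. (3), (5) and (10),

$$\varepsilon=\frac{(1-y)(1-\kappa y)}{(1-y)^2+2y(1+y)\,t+(1+y)^2/x^2},\qquad t=\frac{\Gamma\,\Gamma_M}{\Delta m^2}\equiv\left(\frac{T}{T_M}\right)^3. \tag{13}$$

We use $\Gamma=4.33\times10^{-4}$ eV, $x_s=27.0$ and $x_d=0.77$. Rounded upwards, $T_M$ is 19 MeV for $B_s^0$ and 1.8 MeV for $B^0$. For $y<1$ the efficiency is largest at $\kappa=0$, the case shown in Table 1.

**Table 1.** The $B_s^0$ efficiency from Eq. (13) at $\kappa=0$. The last column is used in Sec. 4.3.

| $T$ [MeV] | $y$ | $t$ | $\varepsilon_s$ | $T\varepsilon_s$ [MeV] | $1.17/[1+(T/21\,{\rm MeV})^5]$ |
|---|---|---|---|---|---|
| 12 | 0.051 | 0.252 | 1.021 | 12.3 | 1.103 |
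| 14 | 0.091 | 0.400 | 1.002 | 14.0 | 1.034 |
| 15 | 0.114 | 0.492 | 0.972 | 14.6 | 0.987 |
| 16 | 0.140 | 0.597 | 0.922 | 14.8 | 0.931 |
| 17 | 0.168 | 0.716 | 0.853 | 14.5 | 0.868 |
| 18 | 0.197 | 0.850 | 0.766 | 13.8 | 0.800 |
| 20 | 0.259 | 1.166 | 0.565 | 11.3 | 0.656 |
| 25 | 0.423 | 2.278 | 0.188 | 4.7 | 0.345 |
| 30 | 0.586 | 3.936 | 0.055 | 1.7 | 0.168 |

The bound depends only on the maximum of $T\varepsilon$. For $B_s^0$ there are four ranges.

- For $T\le13.5$ MeV, $T\varepsilon_s\le T/(1-y)<14.7$ MeV.
- Between 13.5 and 21 MeV, Eq. (13) has a single maximum of 14.8 MeV, near $T=16$ MeV.
- For $T\ge21$ MeV and $y<1$, $T\varepsilon_s\le T(1-y)/[2y(1+y)t]$. This decreases with $T$ and starts at 14.7 MeV.
- For $y>1$, that is $T>44$ MeV, $\varepsilon_s$ can have either sign. Since $y<3$, we have $|\varepsilon_s|\le1/(4t)$ and $T|\varepsilon_s|<0.9$ MeV.

For $B^0$ the maximum is 2.18 MeV, near $T=6.5$ MeV, and $T|\varepsilon_d|<10^{-3}$ MeV for $y>1$. At all temperatures, therefore,

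$$T\varepsilon_s<\Theta_s=15\ {\rm MeV},\qquad T\varepsilon_d<\Theta_d=2.2\ {\rm MeV}. \tag{14}$$

## 3 Bound on the branching fraction

Suppose that $dN_{b\bar b}$ pairs are injected into a comoving volume at temperature $T$. They form $2f_q\,dN_{b\bar b}$ neutral mesons of type $q$. Baryon number is produced at the rate $\mathcal B\,\Gamma P_3$, so Eq. (12) gives

$$dN_B=\mathcal B\sum_qf_qA^q_{SL}\,\varepsilon_q(T)\,dN_{b\bar b}. \tag{15}$$

Here we equated $\Gamma N$ with the meson production rate. The correction is at most about $(\Delta\Gamma_s/2\Gamma)^2=0.4\%$, which the rounding in Eq. (14) covers.

The same pairs heat the plasma, as in any out-of-equilibrium decay [15]. Every $b$ hadron has energy at least $m_B$, and with probability $1-\mathcal B$ it decays entirely to SM particles. The mean heat $E$ per pair and the entropy $S$ therefore satisfy

$$dS\ge\frac ET\,dN_{b\bar b},\qquad E\ge2m_B(1-\mathcal B). \tag{16}$$

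We assume that the plasma loses no entropy to other sectors. Any other source of heat strengthens the inequality.

Combining Eqs. (15) and (16),

$$dN_B\le\frac{\mathcal B}{E}\sum_qf_q\sup_T\left[A^q_{SL}\,T\varepsilon_q(T)\right]dS. \tag{17}$$

The coefficient of $dS$ does not depend on time. We can thus integrate from $N_B=0$ without knowing the expansion rate or the injection profile. Dividing by the final entropy gives

$$Y_B\le\frac{\mathcal B}{E}\left[f_s\,\Theta_s\max(A^s_{SL},0)+f_d\,\Theta_d\max(A^d_{SL},0)\right]. \tag{18}$$

A negative asymmetry can produce baryons only at $y>1$. We have omitted this case because, by the estimates above, it gives a smaller yield for the asymmetries allowed in Sec. 4.1.

Setting $A^d_{SL}\le0$, $m_B=5.28$ GeV and $Y_B=8.7\times10^{-11}$ yields Eq. (2).

The argument covers several decaying fields, non-exponential injection, modified expansion laws and non-monotonic temperatures. It involves neither the $\psi_{\rm DS}$ mass nor the flavour operator. The $B_s^0$ term is nearly saturated if almost all the entropy is produced at $T\simeq16$ MeV, so it cannot be lowered appreciably without more damping or assumptions about the history.

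## 4 Estimated coverage

### 4.1 Required branching fractions

If New Physics changes only $M_{12}$, then [6]

$$A^s_{SL}=\frac{\Delta\Gamma_s}{\Delta m_s}\tan\phi_{12},\qquad\phi_{12}=\phi_{12}^{\rm SM}+\phi_s-\phi_s^{\rm SM}. \tag{19}$$

The inputs of Ref. [6] give $\Delta\Gamma_s/\Delta m_s=4.7\times10^{-3}$ and $\phi_{12}^{\rm SM}=0.25^\circ$. We take $\phi_s^{\rm SM}=(-2.1\pm0.1)^\circ$ [16] and the penguin-corrected value $\phi_s=(-3.72^{+1.03}_{-0.97})^\circ$ [17]. Then $\phi_{12}<0.71^\circ$ at two standard deviations, and

$$A^s_{SL}<6\times10^{-5}. \tag{20}$$

We take $A^d_{SL}\le0$. This holds in the SM and for the upper value, $-4\times10^{-4}$, that Ref. [7] extracts from Ref. [6]. Equation (2) becomes

$$\boxed{\ \mathcal B\gtrsim1.0\times10^{-3}/f_s\ } \tag{21}$$

Table 2 lists the bound for other asymmetries. The column $f_s=1$ needs no assumption about hadronisation. The value $f_s=0.1$ is the one measured in $Z$ decays [16].

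**Table 2.** Lower bounds on the inclusive branching fraction for any thermal history.

| $A^s_{SL}$ | Origin | $f_s=1$ | $f_s=0.1$ |
|---|---|---|---|
| $2.2\times10^{-5}$ | SM [6] | $2.7\times10^{-3}$ | $2.7\times10^{-2}$ |
| $6\times10^{-5}$ | Eq. (20) | $1.0\times10^{-3}$ | $1.0\times10^{-2}$ |
| $1.6\times10^{-4}$ | LHCb alone, $\phi_s=-41\pm17$ mrad [18], at $2\sigma$ | $3.8\times10^{-4}$ | $3.8\times10^{-3}$ |
| $5\times10^{-4}$ | New Physics benchmark of Ref. [7] | $1.2\times10^{-4}$ | $1.2\times10^{-3}$ |

### 4.2 Comparison with experiment

Let $r$ be the share of the inclusive rate carried by a searched mode. A reach of $10^{-5}$ tests the model completely if $r\mathcal B\ge10^{-5}$ for every viable $\mathcal B$.

With the bound $\mathcal B\gtrsim10^{-4}$ used in Ref. [3], this requires $r\gtrsim0.1$. The exclusive rates expected there correspond to only $r\sim10^{-2}$. With Eq. (21) the requirement becomes

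$$r\gtrsim10^{-2}f_s. \tag{22}$$

For the same $r\sim10^{-2}$, the projected searches now reach the smallest viable rate for any history and any hadronisation. This applies to the operators $\mathcal O_{ud}$, $\mathcal O_{us}$ and $\mathcal O_{cd}$, at the masses accessible to the channels of Ref. [3].

For $f_s=0.1$ there is a factor of ten to spare. In the Gaussian regime, multiplying a systematic uncertainty by ten weakens a limit by at most the same factor. A 10% uncertainty on the background yield is then sufficient, where Ref. [3] needed 1%.

Equation (21) can also be tested with existing data. A recast of an ALEPH search gives $\mathcal B<0.5\%$ at 95% CL, for any dark baryon mass and flavour structure [2,19]. Together with Eq. (20), this excludes $f_s<0.2$ for every thermal history. The exclusion includes $\mathcal O_{cs}$, for which Ref. [3] has no channel.

At $f_s=0.1$ the model would need $A^s_{SL}>1.2\times10^{-4}$, which is 2.7 standard deviations above the central value from Eq. (19). A source near threshold with $f_s\simeq0.2$, as at the $\Upsilon(5S)$ [16], survives only with a nearly optimal history.

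### 4.3 Comparison with earlier calculations

Most of the rise from $10^{-4}$ to Eq. (21) comes from constraining $A^s_{SL}$ through $\phi_s$, as Refs. [2,6] also do. The new elements are the independence of the history and the $B^*$ dynamics.

For $f_s=0.1$ and $E=11$ GeV, Eq. (18) corresponds to $\alpha_s\le1.6$. As a maximum over all histories, this is weaker than the values quoted for the standard history [2,7]. For that history, however, the $B^*$ effects tighten the earlier result, as we now show.

The $B_s^0$ yield is proportional to the average of $T\varepsilon_s$, weighted by the entropy produced. For a constant number of relativistic species, changing the scalar lifetime rescales all temperatures by a common factor.

The earlier treatment corresponds to $w=0$ and $D=2\Gamma_r$, so that $\varepsilon_0\simeq1/[1+(T/34.7\ {\rm MeV})^5]$. Equation (13) satisfies

$$\varepsilon_s(T)\le1.17\,\varepsilon_0(T/\lambda),\qquad\lambda=21/34.7, \tag{23}$$

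with the closest approach near 16 MeV (Table 1). The new yield at reheating temperature $T_R$ is therefore at most $1.17\lambda=0.71$ times the old yield at $T_R/\lambda$.

The largest $\alpha_s$ falls by at least this factor, in any normalisation. In Eq. (1), $\alpha_s\le1.4$ becomes $\alpha_s\lesssim1.0$. The negative $B^0$ term is also damped more strongly, so fits that retain it should be repeated with Eq. (13).

## 5 Systematic uncertainties

The hadronic inputs are calculated rather than measured. The bound depends weakly on them because the damping rises steeply with temperature. Table 3 shows the maximum of $T\varepsilon_s$ when they are varied one at a time. No entry exceeds $\Theta_s$ by more than 14%.

**Table 3.** Dependence of the maximum on the hadronic inputs.

| Variation | $\max T\varepsilon_s$ [MeV] |
|---|---|
| Nominal | 14.8 |
| Moment $0.3\,\mu_N$ or $0.5\,\mu_N$ | 16.6 or 13.5 |
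| $\kappa=-1$ or $+1$ | 17.0 or 12.9 |
| $M_{12}(B^*)/M_{12}(B)=0.8$ or $1.2$ | 14.5 or 15.0 |

New Physics with a Dirac structure other than $Q$ would change the mixing phase of the $B^*$. To first order in $y$ this acts as a shift of $\kappa$.

Treating the mesons as at rest is an approximation, which the following estimate supports. Photon absorption and emission slow them at a rate of about $w\Gamma_\gamma\Delta^2/(3m_BT)$. This is roughly $10\,\Gamma$ at 7 MeV and $200\,\Gamma$ at 15 MeV. Below 7 MeV, $T\varepsilon_s$ is less than half of $\Theta_s$, and fast mesons also release more heat. Neutrinos fail to thermalise only below a few MeV, where the margin is larger still.

Reactions that convert $B_s^0$ into other $B$ mesons are treated in Appendix A. They leave the bound unchanged for $f_s\ge0.015$.

The experimental conclusions have further limitations. The share $r$ is taken from Ref. [3] and is not derived here. The ALEPH limit is a recast, and if it were relaxed to 1% the exclusion of $f_s=0.1$ would be marginal. Direct CP violation is not covered. For the variants of Refs. [7,8], Eq. (2) constrains the primordial branching fraction and not the one measured today.

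## 6 Conclusions

Each $b\bar b$ pair injected into the early universe produces entropy in inverse proportion to the temperature. Above about 16 MeV, magnetic scattering on thermal $B_s^*$ mesons rapidly damps the oscillations. These two effects limit the yield of $B$-mesogenesis for any thermal history.

With the present $B_s^0$ mixing phase and New Physics confined to $M_{12}$, the inclusive branching fraction to the dark baryon must be at least about $10^{-3}$. For ordinary hadronisation it must be about $10^{-2}$, which conflicts with the published inclusive limit at every mass. The remaining cases need enhanced $B_s^0$ production. For exclusive shares at the percent level they are within the projected LHCb reach, although a channel sensitive to $\mathcal O_{cs}$ has still to be added.

## Appendix A: Effect of strangeness exchange

Reactions such as $B_s^0\pi\leftrightarrow B\bar K$ conserve the $b$ flavour but destroy its coherence. Let $R$ be the conversion rate of a strange meson and $\eta R$ that of a non-strange one. Detailed balance gives $\eta\simeq\frac12e^{-87\,{\rm MeV}/T}$. We leave $R$ arbitrary and consider $A>0$ and $y<1$.

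Let $N_s$ and $N_n$ be the two populations, with sum $N$, and let $Z_s$ and $Z_n$ be their flavour excesses. With $J=u\,\Delta m\,P_2$, the steady-state equations for the asymmetry sourced by $B_s^0$ mixing are

$$\begin{aligned}
(\Gamma+R+D)J&=u\,\Delta m^2\left(\tfrac12vAN_s-uZ_s\right),\\
(\Gamma+R)Z_s&=J+\eta RZ_n,\\
(\Gamma+\eta R+W)Z_n&=RZ_s,\\
(\Gamma+R)N_s&=f_s\Gamma N+\eta RN_n.
\end{aligned}\tag{A1}$$

Here $W\ge0$ describes washout by $B^0$ oscillations.

The second and third equations give $Z_s\ge J/(\Gamma+R)$ and $\Gamma(Z_s+Z_n)\le J$. The fourth gives $(\Gamma+R)N_s\le(f_s\Gamma+\eta R)N$. Substituting these in the first,

$$\frac{Z_s+Z_n}{N}\le\frac A2\,\frac{uv\,\Delta m^2\,(f_s+\eta R/\Gamma)}{u^2\Delta m^2+\Gamma(\Gamma+D)+RD}\le\frac A2\max\left\{f_s\varepsilon_s,\ \frac{\eta\,uv\,\Delta m^2}{\Gamma D}\right\}. \tag{A2}$$

The last step uses $(a+b)/(c+d)\le\max(a/c,b/d)$ for positive numbers.

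The second entry of the maximum, multiplied by $T$, is at most

$$\frac{T\eta}{2yt}=\frac{T_M^3}{12\,T^2}\,e^{-38\,{\rm MeV}/T}<0.22\ {\rm MeV}, \tag{A3}$$

with its peak at $T=19$ MeV. This is below $f_s\Theta_s$ whenever $f_s\ge0.015$. For such $f_s$, the bound on the $B_s^0$ term in Eq. (18) holds for any conversion rate.

## References

[1] G. Elor, M. Escudero, A. E. Nelson, Phys. Rev. D 99, 035031 (2019), arXiv:1810.00880.

[2] G. Alonso-Álvarez, G. Elor, M. Escudero, arXiv:2101.02706.

[3] A. Brea Rodríguez et al., *Prospects on searches for baryonic Dark Matter produced in $b$-hadron decays at LHCb*, arXiv:2106.12870.

[4] Belle and Belle II Collaborations, arXiv:2601.07104.

[5] A. Lenz, A. Mohamed, Z. Wüthrich, JHEP 08 (2025) 141, arXiv:2412.14947.

[6] C. Miró, M. Escudero, M. Nebot, arXiv:2410.13936.

[7] C. Baruch, G. Elor, J. M. Goldberg, O. Shtaif, Y. Soreq, arXiv:2603.28330.

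[8] G. Elor, R. Houtz, S. Ipek, M. Ulloa, arXiv:2408.12647; H. Davoudiasl, R. Houtz, S. Ipek, arXiv:2604.27099.

[9] J. M. Cline, J. Frerick, S. A. Naja, Y. Xu, arXiv:2610.03455.

[10] A. E. Nelson, H. Xiao, arXiv:1901.08141.

[11] A. Lenz, U. Nierste, JHEP 06 (2007) 072, arXiv:hep-ph/0612167.

[12] L. Stodolsky, Phys. Rev. D 36, 2273 (1987); S. Tulin, H.-B. Yu, K. M. Zurek, arXiv:1202.0283.

[13] *Relativistic effects in M1 radiative decays of heavy-light mesons*, arXiv:2507.21466, Table V.

[14] B. Grinstein, J. Martin Camalich, arXiv:1509.05049.

[15] R. J. Scherrer, M. S. Turner, Phys. Rev. D 31, 681 (1985).

[16] Heavy Flavor Averaging Group, arXiv:2411.18639.

[17] K. De Bruyn, R. Fleischer, E. Malami, arXiv:2505.06102; value as quoted in R. Fleischer, arXiv:2609.29314.

[18] LHCb Collaboration, arXiv:2608.14119; L. Foreman, arXiv:2610.26188.

[19] G. Alonso-Álvarez et al., *The Strange Physics of Dark Baryons*, arXiv:2111.12712.
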